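\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Mthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Db}{\mathbb D}
\newcommand{\Pics}{\mathcal{P}ic}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mpl}{\operatorname{min}_+}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\gr}{gr}
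\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\codim}{codim}

\title{The \'etale cohomology of the moduli space of\\ stable elliptic surfaces in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a smooth projective curve of genus $g\ge1$ and let $n\ge 2g-1$. For pairwise distinct weights $\vec\lambda$ we determine the whole $\ell$-adic cohomology ring, stable and unstable, of the stack of degree $n$ morphisms from $C$ to the weighted projective stack $\Pc(\vec\lambda)$. In particular we give a closed formula for all Betti numbers of the moduli stack of stable elliptic surfaces over $C$. For arbitrary weights we find the exact stable range and all but a bounded number of the cohomology groups. If a weight is repeated and $g\ge3$, the cohomology detects whether $C$ is hyperelliptic, so no formula in $g$, $n$ and $\vec\lambda$ can describe it completely.
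\end{abstract}

\section{Introduction}

Let $C$ be a smooth, projective, geometrically connected curve of genus $g\ge1$ over a field $K$. Let $\lambda_0\le\dots\le\lambda_N$, with $N\ge1$, be positive integers invertible in $K$. A morphism of degree $n$ from $C$ to the weighted projective stack $\Pc(\vec\lambda)$ consists of a line bundle $L$ of degree $n$ and sections $s_i\in H^0(C,L^{\lambda_i})$ without a common zero. These morphisms form a Deligne--Mumford stack
\[
\Hc=\Hom_n(C,\Pc(\vec\lambda)).
\]
For $\Pc(4,6)\cong\overline{\mathcal M}_{1,1}$ it is the stack $\mathcal L_{12n,g}$ of stable elliptic surfaces over $C$ with discriminant of degree $12n$.

Banerjee, Park and Schmitt \cite{BPS} computed the cohomology when the source is $\mathbb P^1$. In positive genus their main theorem concerns the columns $p\le n-2g$ of a spectral sequence converging to $H^*(\Hc)$, for $n\ge 2g$. We ask for all of the cohomology.

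\paragraph{Notations.}
Cohomology is taken over $\overline K$ with coefficients in $\Lambda=\overline{\mathbb Q}_\ell$, $\ell\ne\operatorname{char}K$, and $\gr$ refers to the weight filtration. Put
\[
V=H^1(C),\qquad m_i=n\lambda_i,\qquad a_k=\sum_{i<k}(m_i-g+1).
\]
We assume throughout that
\begin{equation}\tag{$*$}
m_0\ge 2g-1,\qquad m_i-m_{i-1}\ge 2g-1\quad\text{whenever }\lambda_i\ne\lambda_{i-1}.
\end{equation}
This holds for all $n\ge2g-1$.

The Picard stack $\Pics^n$ has cohomology $R=\wedge V\otimes\Lambda[h]$. The universal line bundle has first Chern class $c=h+\gamma+ne\in R\otimes H^*(C)$. Here $e$ is the class of a point, $\gamma\in R^1\otimes V$, and $\gamma^2=-2\theta e$, where $\theta$ is the theta class.

Let $\A_0$ be the free graded commutative $R$-algebra on symbols $\langle\xi\rangle$, linear in $\xi\in H^*(C)$. For $\xi\in H^j(C)$ the symbol has degree $j-3$ and weight $j-2$. Extend $\langle\cdot\rangle$ to $R\otimes H^*(C)$ by graded $R$-linearity, and define a differential by $\partial R=0$ and $\partial\langle\xi\rangle=\int_C\xi$. A superscript $p$ denotes \emph{column} $p$, the part of degree $p$ in the symbols. There the weight exceeds the degree by $p$.

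Let $\A_r\subset\A_0$ be the $R$-subalgebra generated by the $\langle c^r\xi\rangle$. Put
\[
\eps_i=h^{m_i-g+1}\exp(-\lambda_i\theta/h)\in R,\qquad f_k=\eps_0\cdots\eps_{k-1},
\]
\[
\K=\A_{N+1}+f_1\A_N+f_2\A_{N-1}+\dots+f_N\A_1\ \subset\ \A_0 .
\]
Since $\A_{r+1}\subset\A_r$, this is a differential graded subalgebra. The Galois group acts on it through $\mathrm{GSp}(V)$.

For a nontrivial character $\chi$ of $\pi_1(C_{\overline K})$ of finite order, $V_\chi=H^1(C,\chi)$ has dimension $2g-2$. Put $\Nc_k=\bigoplus_p\Nc_k^p$, where
\[
\Nc_k^p=\bigoplus_{\chi\ne1,\ \chi^{\lambda_k}=1}\big(\Sym^pV_\chi\otimes\wedge^{m_k-p}V_\chi\big)\big(-a_k-(N-k)p\big)
\]
is placed in degree $m_k+2a_k+(2N-2k-1)p$. The Galois group permutes these summands.

\begin{Mthm}[Cohomology in all degrees]\label{main}
Suppose the weights are pairwise distinct. There is a Galois equivariant isomorphism of graded algebras
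\[
\gr H^*(\Hc)\ \cong\ H^*(\K,\partial)\ \oplus\ \bigoplus_{k=0}^{N-1}\Nc_k ,
\]
in which the $\Nc_k$ are annihilated by all elements of positive degree. Moreover $H^*(\Hc)\cong\gr H^*(\Hc)$ as algebras.
\end{Mthm}

Theorem \ref{mult} gives the ranks of $\partial$ in closed form. For $N=1$ the answer is short. For $b\ge1$ and $1\le j\le g$, let $W_{b,j}$ be the irreducible representation of $\Sp(V)$ with partition $(b,1^{j-1})$. In Poincar\'e series, $t$ records the degree and $u$ the column.

\begin{thm}\label{line}
Let $N=1$, $\lambda_0<\lambda_1$ and $m=m_0>2g$. The Poincar\'e polynomial of $H^*(\K)$ is
\begin{multline*}
(1+ut^3)(1+t^2+ut^{2g+1})\\
+\sum_{b,j,i}[W_{b,j}]\;t^j(ut^2)^{b-1}(ut^3)^{\lceil i/2\rceil}
\Big(1+u\,t^{1+2\min\left(g-j,\ \lfloor (m+1-b-j-i)/2\rfloor\right)}\Big).
\end{multline*}
The sum is over $b\ge1$, $1\le j\le g$ and $0\le i\le3$ such that either $b+j+i\le m+1$, or $b+j+i=m+2$ with $j=g$ and $i\ge2$.
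\end{thm}

\begin{cor}\label{ell}
Let $\operatorname{char}K\ne2,3$ and $n\ge g$. Then $\gr H^*(\mathcal L_{12n,g})$ is the sum of the part given by Theorem \ref{line} with $m=4n$ and, for $0\le d\le 2g-2$, of
\[
\bigoplus_{\chi\ne1,\ \chi^4=1}\big(\Sym^{4n-d}V_\chi\otimes\wedge^dV_\chi\big)(d-4n)\quad\text{in degree }8n-d.
\]
The cohomology is stable in degrees $\le 8n-2g$. In degree $8n-2g+1$ it exceeds the stable cohomology by $(\Sym^{4n-2g+1}V)(g-1-4n)$. Its top degree is $8n+1$.
\end{cor}

Theorem \ref{line} applies equally to the modular curves $\Pc(2,4)$, $\Pc(1,3)$ and $\Pc(1,2)$ of \cite[\S5]{BPS}.

One would like a formula as in Main Theorem \ref{main} for all weights. The next theorem gives one outside a bounded number of degrees, and shows that none exists in all degrees.

\begin{thm}[Arbitrary weights]\label{general}
Let $\mu_0$ be the multiplicity of the smallest weight, and put
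\[
\rho=2N(m_0-2g+2)+2g-2\mu_0-1,\qquad M_k=2\sum_{i=0}^{N-1}\min(m_i,m_k).
\]
\begin{enumerate}
\item[(a)] There is a Galois equivariant algebra map $H^*(\A_{N+1})\to\gr H^*(\Hc)$ which is bijective in degrees $<\rho$ and injective in degree $\rho$. This range is exact: the map is either not surjective in degree $\rho$ or not injective in degree $\rho+1$.
\item[(b)] There is a constant $M$, depending only on $g$ and $\vec\lambda$, such that
\[
\gr H^i(\Hc)\cong H^{i-2a_k}(\A_{N+1-k})(-a_k)\quad\text{if }M_{k-1}+M<i<M_k-M,\quad 1\le k<N,
\]
and $H^i(\Hc)=0$ if $i>M_{N-1}+M$.
\item[(c)] Suppose that some weight is repeated and $g\ge3$. Then, for fixed $g,n,\vec\lambda$, the numbers $\dim\gr_qH^i(\Hc)$ determine whether $C$ is hyperelliptic.
\end{enumerate}
\end{thm}

The groups $H^*(\A_r)$ are computed in Proposition \ref{stable}. For repeated weights we do not determine the degrees left out by (a) and (b).

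\begin{rmk}
For $g\ge2$ these results also correct \cite[Main Theorem 1.1]{BPS}. The algebra described there needs generators of degree $2N$ and weight $2N+1$ to reach the columns $p\ge2$. By Proposition \ref{stable} there is no such stable class, although every column is nonzero. The difference lies in $d_1$. It does not vanish on $\Sym^pV$ for $p\ge2$, and the class $\int_Cc^{N+1}$ of the discriminant has a term in $\theta h^{N-1}$.
\end{rmk}

\subsection*{Methods}

We use the same kind of spectral sequence as \cite{BPS}. Its $p$th column comes from tuples of sections vanishing on a divisor $D$ of degree $p$. These tuples no longer form a vector bundle once some $L^{\lambda_k}(-D)$ can be special. If the weights are distinct, only one coordinate jumps at a time, and it is governed by an \'etale cover of a symmetric power of $C$. Every column is then pure. Forgetting supports identifies the first page with $\K$, up to the $\Nc_k$ and acyclic complexes. The ranks of $\partial$ are governed by the order to which $P(x)+Q(x)\exp(-x)$ can vanish at $0$.

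\paragraph{Context and connection to other works.}
\begin{itemize}
\item \emph{Spaces of maps.} For the target $\mathbb P^N_{\mathbb C}$, Segal \cite{Se} compared holomorphic and continuous maps in integral homology up to degree $(n-2g)(2N-1)$; see also \cite{Au}. Kallel and Milgram \cite{KM} related the unstable homology to special divisors, and computed it rationally for elliptic and hyperelliptic curves. This is the closest earlier work beyond the stable range. The algebra $\A_{N+1}$ is Haefliger's model \cite{Ha} of the space of continuous maps. The spectral sequence is of Vassiliev's type, and its algebraic form is in \cite{Ba,DH}.
\item \emph{Configuration spaces.} For $N=1$, Proposition \ref{stable} recovers the stable cohomology of unordered configuration spaces of $C$, found by Drummond-Cole and Knudsen \cite{DK} and refined by Pagaria \cite{Pa}. The idea of decomposing the complex into the $W_{b,j}$ is from \cite{Pa}.
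\item \emph{Point counts.} Classes of related moduli stacks in Grothendieck rings are computed in \cite{BePS} in genus $0$ and in \cite{Ay} in every genus. Such classes see only alternating sums of cohomology groups.
\end{itemize}

\subsection*{Outline of the paper}
\begin{itemize}
\item Section \ref{prelim} collects facts on Picard stacks and symplectic representations.
\item Section \ref{model} computes $H^*(\K)$ and proves Theorem \ref{line}.
\item Section \ref{geom} proves Main Theorem \ref{main} and Corollary \ref{ell}.
\item Section \ref{repeat} proves Theorem \ref{general}.
\end{itemize}

\section{Preliminaries}\label{prelim}

For $(x_1,\dots,x_p)\in C^p$ write $D=\sum x_j$. The superscript $\sgn$ denotes the sign isotypic part for $S_p$. For a locus lying over the big diagonal, the sign part of $H_c^*$ vanishes, because each point is fixed by a transposition. So we may remove the diagonals when we compute sign parts of Borel--Moore homology, or of cohomology with supports on a smooth stack.

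The map $\Pics^n\to\Pics^{m_k}$, $L\mapsto L^{\lambda_k}$, is a finite gerbe over a Galois cover with group $\Pic^0(C)[\lambda_k]$. The direct image of $\Lambda$ is a sum of rank one local systems, indexed by the characters $\chi$ with $\chi^{\lambda_k}=1$. We denote these by $\chi$ too. They pull back to external products under addition of divisors. For $\chi\ne1$ the K\"unneth formula gives
\begin{equation}\label{twist}
H^*(C^{(d)},\chi)=\wedge^dV_\chi,\qquad H^*(C^p,\chi)^{\sgn}=\Sym^pV_\chi ,
\end{equation}
in degrees $d$ and $p$. The space $H^*(C^p)^{\sgn}$ lies in degrees $p-1,p,p+1$.

The Picard bundle has total Chern class $\exp(-\theta)$ \cite[VIII.2]{ACGH}. Hence, for every $d\in\mathbb Z$, the complex $R\Gamma(C,-)$ on $\Pics^d$ has Euler class
\[
\mathsf e_d=h^{d-g+1}\exp(-\theta/h)\in R[h^{-1}].
\]
Let $\Eb_i$ and $\Db_i$ be the vector bundles on $\Pics^n$ and $\Pics^n\times C^p$ with fibres $H^0(L^{\lambda_i})$ and $H^0(L^{\lambda_i}|_D)$. The Euler class of $\Eb_i$ is a nonzero scalar multiple of $\eps_i$.

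We identify $\A_0^p$ with $(R\otimes H^*(C^p))^{\sgn}(p)$. The $R$-algebra map $\Phi\colon\langle\xi\rangle\mapsto\langle c\xi\rangle$ becomes multiplication by the product of the $p$ pullbacks of $c$, and $\A_r=\Phi^r\A_0$. Off the diagonals $\Db_i=\bigoplus_jL^{\lambda_i}_{x_j}$, so the Euler class of $\Db_i$ acts on $\A_0^p$ as $\lambda_i^p\Phi$. Both $\A_0$ and $\A_1$ are acyclic, since $\partial\langle e\rangle=1$ and $\partial\langle c\rangle=n$.

\begin{lem}\label{shear}
Let $d=m_k-p$ and $r\ge1$. There is an $\Sp(V)$-equivariant automorphism of $\A_0^p[h^{-1}]$ which raises weights by $2rp$, takes $\A_0^p$ to $\A_r^p$, and takes $\mathsf e_d\A_0^p$ to $\eps_k\A_{r-1}^p$. In particular
\[
\eps_k\A^p_{r-1}\subset\A_r^p\ \text{ if }p\le m_k-2g+1,\qquad \A_r^p\subset\eps_k\A_{r-1}^p\ \text{ if }p>m_k.
\]
\end{lem}

\begin{proof}
Pull back along $(L,x)\mapsto(L^{\lambda_k}(-D),x)$. This replaces the universal Chern class by $\lambda_kc$ minus a sum of diagonal classes, so it is an $S_p\times\Sp(V)$-equivariant automorphism of $R\otimes H^*(C^p)$. It takes $\mathsf e_d$ to the Euler class of $\Eb_k-\Db_k$. Now compose with $\Phi^r$. The inclusions hold because $\mathsf e_d\in R$ for $d\ge2g-1$ and $\mathsf e_d^{-1}\in R$ for $d<0$.
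\end{proof}

Let $\mathsf P_\nu$ be the space of polynomials in $x$ of degree $<\nu$.

\begin{lem}\label{pade}
The map $\mathsf P_\nu\oplus\mathsf P_{\nu'}\to\Lambda[x]/(x^l)$, $(P,Q)\mapsto P+Q\exp(-x)$, is injective if $\nu+\nu'\le l$ and surjective if $\nu+\nu'\ge l$.
\end{lem}

\begin{proof}
This is the classical normality of the Pad\'e table of $\exp$. The series $P+Q\exp(-x)$ are the solutions of a linear differential equation of order $\nu+\nu'$ with constant coefficients. So they map bijectively onto $\Lambda[x]/(x^{\nu+\nu'})$.
\end{proof}

Write $y=\langle e\rangle$, $z=\langle1\rangle$ and $F=\wedge V\otimes\Sym\langle V\rangle$, so that $\A_0=F[h]\otimes\wedge(y,z)$ and $\partial=\partial/\partial y$. Let $\delta$ be the odd derivation of $F$ which kills $\wedge V$ and sends $\langle\xi\rangle$ to $\int_C\gamma\xi$. The odd element $\sigma=\langle\gamma\rangle\in F$ satisfies $\delta\sigma=-2\theta$.

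A subscript $W$ denotes $\Hom_{\Sp(V)}(W,-)$. A \emph{string of length $l$} is a module isomorphic to $\Lambda[\theta]/(\theta^l)$. Put
\[
I=\{(-1,1,0),\ (0,0,1),\ (0,1,-1),\ (1,0,0)\}.
\]

\begin{lem}\label{strings}
The invariants of $F$ form two strings, generated by $1$ and $\sigma$, of lengths $g+1$ and $g$. The other constituents of $F$ are the $W=W_{b,j}$. Put $l=g+1-j$.
\begin{enumerate}
\item[(a)] $F_W$ is a sum of strings indexed by $(i,o,\eta)\in I$. The string lies in column $b+i$, is generated in weight $j-1-b+2o$, and has length $l+\eta$.
\item[(b)] Let $v$ generate the string of length $l+1$. The products of $1,\theta,\dots,\theta^{l-1}$ with $\delta v$, $\delta(\sigma v)$, $v$, $\sigma v$ form a basis of $F_W$. The element $\theta^l$ kills $\delta v$, $\delta(\sigma v)$ and $\sigma v$, and
\[
\theta^lv=\kappa\,\theta^{l-1}\delta(\sigma v),\qquad\kappa=-\frac{l}{b+j-1+2l}.
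\]
\end{enumerate}
\end{lem}

\begin{proof}
The algebra $\wedge V$ is the sum, over $0\le a\le g$, of the representation $(1^a)$ tensored with a string of length $g+1-a$. We use Sundaram's Pieri rule \cite[Theorem 3.2]{Ok}: for partitions $\pi,\pi'$ with at most $g$ rows, the multiplicity of $\pi'$ in $\pi\otimes\Sym^pV$ is the number of partitions $\pi''$ such that $\pi/\pi''$ and $\pi'/\pi''$ are horizontal strips of total size $p$. For $\pi=(1^a)$ only hooks occur. The trivial representation occurs for $(a,p)=(0,0),(1,1)$. The representation $W$ occurs once for each of
\[
(a,p)=(j,b-1),\ (j-1,b),\ (j+1,b),\ (j,b+1)\qquad\text{with }a\le g.
\]
This proves everything up to (a).

Let $\iota$ be the odd derivation of $F$ with $\iota\langle\xi\rangle=0$ and $\iota\delta\langle\xi\rangle=\langle\xi\rangle$ for $\xi\in V$. Then $\iota\delta+\delta\iota$ multiplies a monomial by its length. As $\Sym^2V$ has no invariants, $\iota\sigma=0$, and so $\iota\theta=-\sigma$.

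Let $v_0$ generate the string in column $b-1$. Then $\delta v_0=0$, so $v=\iota v_0$ satisfies $\delta v=(b+j-1)v_0\neq0$. By its weight, $v$ generates the string of length $l+1$. Applying $\iota$ to $\theta^lv_0=0$ gives $\theta^lv=l\theta^{l-1}\sigma v_0$. Together with $\delta(\sigma v)=-2\theta v-\sigma\delta v$, this gives the displayed relation.

In particular $\theta^{l-1}\delta(\sigma v)\ne0$, so $\sigma v$ generates the string in column $b+1$. For $a<l$ the elements $\theta^a\delta(\sigma v)$ are nonzero and killed by $\delta$, while the $\delta(\theta^av)$ are independent. So these $2l$ elements form a basis of column $b$.
\end{proof}

\section{The cohomology of the model}\label{model}

Put $\zeta_r=z+r\sigma/h$ and $\beta_r=n/h-(r-1)\theta/h^2$. For $f\in F^p$ we have
\[
\Phi^rf=h^{rp}(f+rh^{-1}y\,\delta f),\qquad\Phi^ry=h^ry,\qquad\Phi^rz=h^r(\zeta_r+r\beta_ry).
\]
Apply $\partial\Phi^r$ to $yf$, $yzf$, $f$ and $zf$. This shows that $\partial\A_r^p=h^{rp}B_r^{p-1}$ for $r\ge1$, where $B_r\subset F[h^{\pm1},z]$ is the $\Lambda[h]$-span of
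\begin{equation}\label{bdry}
f,\qquad\zeta_rf,\qquad h^{-1}\delta f,\qquad\beta_rf-h^{-1}\zeta_r\,\delta f\qquad(f\in F).
\end{equation}

For $0\le k\le N$ define
\[
\nu_k(p,w)=\max\big(0,\ w+1-a_k-(N+1-k)p\big).
\]
Put $\nu_k^\circ=\max(0,\nu_k-1)$ if $k=N$ or $\nu_k=1$, and $\nu_k^\circ=\nu_k$ otherwise. Let $I'$ be the multiset of the sixteen sums of an element of $I$ and an element of
\[
\{(0,0,0),\ (1,0,0),\ (1,-1,0),\ (2,-1,0)\}.
\]

\begin{thm}\label{mult}
Suppose the weights are distinct. Let $W=W_{b,j}$ and $l=g+1-j$. The multiplicity of $W$ in the part of $H^*(\K)$ of column $p$ and weight $j-1-b+2w$ is
\[
\mathsf d(p,w)-\mathsf r(p,w)-\mathsf r(p+1,w),
\]
where, with $i=p-b$,
\begin{align*}
\mathsf d(p,w)&=\sum_{(i,o,\eta)\in I'}\min\Big(l+\eta,\ \sum_k\nu_k(p,w-o)\Big),\\
\mathsf r(p,w)&=\min\Big(\tbinom3il,\ \tbinom2{i-1}\sum_k\nu_k(p,w+1)+\tbinom2i\sum_k\nu^\circ_k(p,w+1)\Big)-\epsilon .
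\end{align*}
Here $\epsilon=1$ if $j=g$, $i\in\{1,2\}$, and some $k<N$ has $p=m_k-g+1$ and $\nu_k(p,w+1)=1$. Otherwise $\epsilon=0$. No other nontrivial constituents occur. If $m_0>2g$, then $\K$ and $\A_{N+1}$ have the same $\Sp(V)$-invariants.
\end{thm}

\begin{proof}
We show that $\mathsf d$ is the dimension of $\K^p_W$ in the given weight, and that $\mathsf r$ is the rank of $\partial$ on it.

\emph{Step 1: two summands.} Let $k$ be the least index with $m_k\ge p$, or $k=N-1$ if $p>m_{N-1}$. Put $r=N+1-k\ge2$. By $(*)$ and Lemma \ref{shear},
\[
\K^p=f_k(\A_r^p+\eps_k\A_{r-1}^p).
\]
If $\nu_{k'}>0$ for some $k'\ne k,k+1$, then $(*)$ gives $\nu_k>g$ or $\nu_{k+1}>g$, and the minimum in question equals its first entry. So we may restrict the sums in the statement to $k$ and $k+1$. Replacing $c$ by $\lambda_kc$ does not change any $\A_r$. So we may also compute with $\lambda_k=1$ and $n=m:=m_k$.

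\emph{Step 2: dimensions.} Multiplying the strings of $F_W$ by $1,y,z,yz$ gives sixteen strings indexed by $I'$. In a fixed weight we may set $h=1$ and write $x$ for $\theta/h$. Inside each string, $\A_0^p+\mathsf e_d\A_0^p$ is then the image of $\mathsf P_{\nu_k(p,w-o)}+\exp(-x)\mathsf P_{\nu_{k+1}(p,w-o)}$. Lemmas \ref{shear} and \ref{pade} give the formula for $\mathsf d$.

Invariants occur only in columns $p\le3$, and in column $3$ they are killed by $\theta^g$. If $m_0>2g$, then $\mathsf e_{m_k-p}$ therefore preserves the invariants of $\A_0^p$, for every $k$. This gives the last assertion.

\emph{Step 3: boundaries.} Put
\[
v_1=h^{-1}\delta v,\qquad v_2=h^{-1}\delta(\sigma v),\qquad v_3=v,\qquad v_4=\sigma v.
\]
These have weight $j-1-b$. By \eqref{bdry}, the $\Lambda[h,\theta]$-module $(B_r)_W$ is generated by the $v_a$, the $h\beta_rv_a=(m-(r-1)x)v_a$, and the four elements $\zeta_rv_1-\beta_rv_3$, $\zeta_rv_2-\beta_rv_4$, $\zeta_rv_3$, $\zeta_rv_4$ of weight $j-3-b$. At $h=1$ the latter are
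\begin{align*}
G_{r,1}&=zv_1-rv_2-(m+(r+1)x)v_3,& G_{r,3}&=zv_3+rv_4,\\
G_{r,2}&=zv_2-(m+(r+1)x)v_4,& G_{r,4}&=zv_4.
\end{align*}
Write $\nu,\nu^\circ,\nu',\nu'^\circ$ for the values of $\nu_k,\nu_k^\circ,\nu_{k+1},\nu^\circ_{k+1}$ at $(p,w+1)$. After division by $f_kh^{rp}$, the image of $\partial$ is column $p-1$ of $U+\exp(-x)U'$, where
\begin{equation}\label{UU}
U=\sum_a\mathsf P_\nu G_{r,a}+\sum_a\mathsf P_{\nu^\circ}v_a,\qquad
U'=\sum_a\mathsf P_{\nu'}G_{r-1,a}+\sum_a\mathsf P_{\nu'^\circ}v_a .
\end{equation}
That column contains $\binom2{i-1}$ of the $G_{r,a}$ and $\binom2i$ of the $v_a$.

Filter the ambient $\Lambda[x]$-module by adjoining $v_1,\dots,v_4,zv_1,\dots,zv_4$ in this order. By Lemma \ref{strings} each graded piece is $\Lambda[x]/(x^l)$. Apply Lemma \ref{pade} to each piece. If $\nu+\nu'\le l$, the monomial spanning sets of $U$ and $\exp(-x)U'$ given by \eqref{UU} are jointly independent. If $\nu^\circ+\nu'^\circ\ge l$, they span the ambient module. In both cases the rank is $\mathsf r$.

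\emph{Step 4: the remaining case.} Otherwise $\nu^\circ=\nu-1$, $\nu'^\circ=\nu'-1$ and $\nu+\nu'=l+1$. As $r\ge2$, this forces $\nu=1$ and $\nu'=l$. The $x^{l-1}v_a$ are then a basis modulo $U'$, and $U$ is spanned by the $G_{r,a}$. For $i=0,3$ the formula follows at once. For $i=1,2$ we must show that $\exp(x)U$ has dimension one modulo $U'$ if $l\ge2$, and dimension zero if $l=1$. We have
\[
G_{r,1}=G_{r-1,1}-v_2-xv_3,\qquad G_{r,2}=G_{r-1,2}-xv_4,\qquad G_{r,3}=G_{r-1,3}+v_4.
\]
Also $x^lv_3=\kappa x^{l-1}v_2$, and $x^l$ kills the other $v_a$.

Let $l\ge2$. Modulo $U'$, the coefficient of $x^{l-1}v_3$ in $\exp(x)G_{r,1}$ and the coefficient of $x^{l-1}v_4$ in $\exp(x)G_{r,2}$ both equal $-1/(l-2)!$. This settles $i=1$, where $U$ has dimension one, and $i=2$, where $U'$ has codimension one.

Let $l=1$. Then $j=g$ and $\kappa=-1/(b+g+1)$, and $\nu=\nu'$ means $p=m-g+1$. We find
\begin{align*}
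\exp(x)G_{r,1}&=G_{r-1,1}-(1+(m+1)\kappa)v_2,\\
\exp(x)G_{r,2}&=G_{r-1,2},\\
\exp(x)G_{r,3}&=G_{r-1,3}+\kappa G_{r-1,2}+(1+m\kappa)v_4.
\end{align*}
For $i=1$ we have $m=b+g$, and for $i=2$ we have $m=b+g+1$. In each case the relevant coefficient vanishes, as required.
\end{proof}

Write $[a]=1+t^2+\dots+t^{2a-2}$, with $[0]=0$.

\begin{prop}\label{stable}
Let $r\ge2$ and $X=ut^{2r-1}$. The Poincar\'e series of $H^*(\A_r)$ is
\begin{multline*}
(1+X)\Big([r-2]\big([g+1]+t^2X[g]\big)+t^{2r-4}+t^{2r-2}+t^{2g-2}X\Big)\\
+(1+X)^2\sum_{b,j}[W_{b,j}]\,t^j(ut^{2r-2})^{b-1}\Big((1+X)[r-2][g+1-j]+t^{2r-4}+t^{2g-2j-2}X\Big).
\end{multline*}
\end{prop}

\begin{proof}
If a complex has series $S_1$ and its quotient by the cycles has series $S_2$, its cohomology has series $S_1-(1+t/u)S_2$. Put $\Pi_a=[a]/(1-t^2)$. For $W_{b,j}$, omit the common factor $t^j(ut^{2r-2})^{b-1}$. Lemma \ref{strings}(b) and the description of $U$ in \eqref{UU} give
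\[
S_1=\Pi_l(1+X)^2(1+t^{-2}X)^2,\qquad S_2=t^{-4}X(1+X)^2\big((1+X)\Pi_l-1\big).
\]
For the invariants, let $J$ be the ideal $(h,\theta)$ of $\Lambda[h,\theta]$. By \eqref{bdry}, the invariants of $B_r$ are as follows. Column $0$ is $\Lambda\beta_r+h^{-2}J^2$. Column $1$ is an extension of $h^{-1}Jz$ by $h^{-1}J\sigma$. Column $2$ is $\Lambda[h,\theta]z\sigma$. Hence
\begin{align*}
S_1&=(\Pi_{g+1}+X\Pi_g)(1+X)(1+t^{-2}X),\\
S_2&=t^{-4}X(1+X)(\Pi_{g+1}-1-t^2+t^2X\Pi_g).
\end{align*}
Substituting $t/u=t^{2r}/X$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{line}}

The first term is the invariant part, by Theorem \ref{mult} and Proposition \ref{stable}. For $W_{b,j}$, divide $\K$ by the acyclic subcomplex $f_1\A_1$. Its dimensions and ranks are obtained by keeping only $k=1$ in Theorem \ref{mult}, with $\epsilon=0$. Put
\[
s=w-2b,\qquad s'=m+2-b-j-s,\qquad \mpl=\max(0,\min).
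\]
In the quotient, $(i,o,\eta)\in I'$ contributes
\[
\mpl(s+1-o-2i,\ s'-1+o+i+\eta,\ l+\eta)
\]
to the dimension of column $b+i$. Ignoring $\epsilon$, the ranks of $\partial$ on columns $b,\dots,b+3$ are
\begin{gather*}
\mpl(s+2,s'-1,l),\qquad\mpl(3s,3s'-1,3l),\\
\mpl(3s-6,3s'+1,3l),\qquad\mpl(s-4,s'+1,l).
\end{gather*}
In the first three of these, the first entry is to be replaced by $0$ at $s=-1$, by $1$ at $s=1$, and by $2$ at $s=3$, respectively. Subtracting ranks from dimensions leaves the following classes.
\begin{itemize}
\item Column $b-1$: one for $s=-1$, $s'\ge2$.
\item Column $b$: one for $0\le s\le l-1$, $s'\in\{s+1,s+2\}$, and one for $s=l-1$, $s'>l+1$. In addition there are $\mpl(s',2)$ for $s=1$.
\item Column $b+1$: for $2\le s\le l$ there are $1,2,1$ at $s'=s-2,s-1,s$. For $s=l+1$ there is one at $s'=l-1$ and there are two at each $s'\ge l$. In addition there is one for $s=3$, $s'\ge1$.
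\item Column $b+2$: one for $4\le s\le l+3$, $s'\in\{s-4,s-3\}$, and one for $s=l+3$, $s'>l$.
\end{itemize}
The number $E=s+s'-1=m+1-b-j$ does not depend on $w$. For each $i\in\{0,1,2,3\}$ with $i\le E$, the list therefore gives two classes, at
\[
(p,s)=\big(b-1+\lceil\tfrac i2\rceil,\ 2\lceil\tfrac i2\rceil-1\big),\qquad
\big(b+\lceil\tfrac i2\rceil,\ 2\lceil\tfrac i2\rceil+\min(l-1,\lfloor\tfrac{E-i}2\rfloor)\big).
\]
If $j=g$, then $\epsilon$ lowers the second rank at $(s,s')=(1,1)$ and the third at $(3,0)$. This adds the same two classes for $(i,E)=(2,1)$ and $(3,2)$. A class at $(p,s)$ has degree $3b+j-1+2s-p$, which gives the formula. \qed

\section{Cohomology of the Hom-stacks with distinct weights}\label{geom}

\subsection{The spectral sequence}\label{ss}

In this subsection the weights are arbitrary. Let $Y$ be the complement of the zero section in $\bigoplus_i\Eb_i$. It is a smooth proper Deligne--Mumford stack with an open immersion $\jmath\colon\Hc\to Y$. Since $f_{N+1}$ is monic in $h$, the Gysin sequence gives $H^*(Y)=R/(f_{N+1})$. The same description holds for any weighted projective subbundle of $Y\times C^p$. Pushforward along an inclusion of two such bundles is multiplication by the ratio of their Euler classes, so it is injective.

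Let $Z_p\subset Y\times C^p$ be defined by $s_i(x_j)=0$ for all $i,j$. Let $T_p\subset Z_p$ be defined by $s_i|_D=0$ for all $i$. The two agree off the diagonals. The map $\pi\colon Z_1\to Y$ is finite. Put $\Fc=\pi_*\Lambda$. Wedging with $1\in\Fc$ gives a finite complex
\[
\wedge^\bullet\Fc=(\Lambda\to\Fc\to\wedge^2\Fc\to\cdots).
\]
Its stalk is exact at any point with a nonempty base locus, so it resolves $\jmath_!\Lambda$. Applying $\mathrm{Ext}^*(-,\Lambda_Y)$ gives a spectral sequence
\begin{equation}\label{E1}
E_1^{-p,q}=H^{q+2p}_{Z_p}(Y\times C^p)^{\sgn}(p)=H_{2\dim Y-q}(T_p)^{\sgn}(-\dim Y)\ \Longrightarrow\ H^{q-p}(\Hc).
\end{equation}
The differential $d_1$ is the alternating sum of the pushforwards that forget one point. The diagonal $\Fc\to\Fc\oplus\Fc$ induces a map of complexes $\wedge^\bullet\Fc\to\wedge^\bullet\Fc\otimes\wedge^\bullet\Fc$ which is the identity on $\Hc$. So \eqref{E1} is multiplicative, and the product on $E_1$ is the antisymmetrized cup product with supports. Forgetting supports gives a map of differential graded algebras
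\[
\varphi\colon E_1\to\A_0/f_{N+1}\A_0 .
\]

Let $\tau_k$ be the refined Euler class of the tautological section of $\bigoplus_{i<k}\Eb_i\oplus\bigoplus_{i\ge k}\Db_i$ on $Y\times C^p$. It is supported on $T_p$. We rescale it so that
\begin{equation}\label{tau}
\varphi(\tau_k\alpha)=f_k\Phi^{N+1-k}\alpha\qquad(\alpha\in\A_0^p).
\end{equation}
Off the diagonals, $\tau_k$ is a scalar multiple of the product of the refined Euler classes of the $s_i$ for $i<k$ and of the $s_i(x_j)$ for $i\ge k$. The differential forgets the supports of the factors at one point and integrates over that point. So it preserves $\tau_k\A_0$. Forgetting the supports of superfluous factors also shows that $\tau_k\A_0\cdot\tau_{k'}\A_0\subset\tau_{\max(k,k')}\A_0$. Therefore
\[
\Tc=\sum_{k=0}^N\tau_k\A_0
\]
is a differential graded subalgebra of $E_1$, and $\Phi^{N+1}\alpha\mapsto\tau_0\alpha$ is a map of differential graded algebras $\A_{N+1}\to E_1$.

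\subsection{Proof of Main Theorem \ref{main}}

Let the weights be distinct, and put $\K^+=\K+f_{N+1}\A_0$. In the next proposition we allow $N=0$.

\begin{prop}\label{page}
Each $E_1^{-p,q}$ is pure of weight $q$. Moreover $E_1=\Tc\oplus\ker\varphi$, with
\[
\Tc\cong\K^+/f_{N+1}\A_0,\qquad\ker\varphi\cong\bigoplus_{k=0}^N\Nc_k .
\]
\end{prop}

\begin{proof}
All these spaces vanish in columns $p>m_N$. Let $p\le m_N$, let $k$ be the least index with $m_k\ge p$, and put $d=m_k-p$. On $T_p$ we have $s_i=0$ for $i<k$. For $i>k$ the map $\Eb_i\to\Db_i$ is onto, by $(*)$. Hence
\[
Y'=\{s_i=0\ (i<k),\ \ s_i|_D=0\ (i>k)\},\qquad T'=Y'\cap\{s_k=0\}
\]
are weighted projective subbundles of $Y\times C^p$, and $T'\subset T_p\subset Y'$.

Let $Y_k$ be the complement of the zero section in $\Eb_k$. Then $Y'\setminus T'$ is a vector bundle over $Y_k\times C^p$, and $T_p\setminus T'$ is its restriction to $S=\{s_k|_D=0\}$. The stack $S$ is the pullback of $\Pics^n\to\Pics^{m_k}$ to $C^{(d)}\times C^p$. It is smooth and proper, of codimension $p$ in $Y_k\times C^p$.

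Both $T'$ and $S$ have pure cohomology, so the boundary maps in the localization sequence vanish. This proves purity. Up to shifts and twists we get a map of exact sequences
\[
\begin{array}{ccccccccc}
0&\to&H_*(T')&\to&H_*(T_p)&\to&H^*(S)&\to&0\\
&&\|&&\downarrow&&\downarrow\\
0&\to&H_*(T')&\to&H_*(Y')&\to&H^*(Y_k\times C^p)&\to&0.
\end{array}
\]
Since $H_*(Y')$ injects into $H_*(Y\times C^p)$, column $p$ of $\ker\varphi$ maps isomorphically to the sign part of the kernel of the right vertical arrow.

Now $H^*(S)=\bigoplus_\chi H^*(C^{(d)}\times C^p,\chi)$. By \cite{Ma}, the map $H^*(\Pics^d)\to H^*(C^{(d)})$ is onto. So the image of $R\otimes H^*(C^p)$ in $H^*(S)$, which is also the image of $H^*(Y_k\times C^p)$, is exactly the summand $\chi=1$. By Poincar\'e duality the kernel of the pushforward is its orthogonal complement, the sum over $\chi\ne1$. Since $\dim Y-\dim(T_p\setminus T')=a_k+(N-k)p$, formula \eqref{twist} identifies the sign part of this sum with $\Nc_k^p$.

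It remains to show that $\Tc^p$ is the preimage of the summand $\chi=1$. The classes $\tau_{k'}$ with $k'>k$ are supported on $T'$. The class $\tau_{k+1}$ is a nonzero multiple of $[T']$, so these classes generate $H_*(T')^{\sgn}$. The class $\tau_k$ restricts to a nonzero multiple of $[T_p\setminus T']$. Finally, for $k'<k$ the bundle $\Eb_{k'}$ is a subbundle of $\Db_{k'}$. So $\tau_{k'}$ is, up to a scalar, $\tau_{k'+1}$ times the Euler class of the quotient, and it adds nothing. Thus $E_1=\Tc\oplus\ker\varphi$, and \eqref{tau} identifies $\varphi(\Tc)$.
\end{proof}

By purity the spectral sequence degenerates at $E_2$, and $E_2=\gr H^*(\Hc)$ as algebras. The generalized eigenspaces of a Frobenius element, for a model over a finitely generated ring, split the weight filtration multiplicatively. So $H^*(\Hc)\cong\gr H^*(\Hc)$. We now compute $E_2$.

\emph{The summand $\Tc$.} Apply Proposition \ref{page} to the single weight $\lambda_N$. The Hom-stack is then empty, so both $\A_1+\eps_N\A_0$ and the corresponding $\ker\varphi$ are acyclic. Returning to $\vec\lambda$, Lemma \ref{shear} gives
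\[
\K^+/\K\cong(\A_1+\eps_N\A_0)/\A_1
\]
up to a shift. Indeed, both sides vanish in columns $p\le m_{N-1}$, and $\K^p=f_N\A_1^p$ for $p>m_{N-1}$. So $\K\to\K^+\to\Tc$ are quasi-isomorphisms of algebras.

\emph{The summand $\ker\varphi$.} The space $\Nc_k^p$ vanishes unless $m_k-2g+2\le p\le m_k$. Its weight is
\[
\omega_k(p)=m_k+2a_k+2(N-k)p .
\]
The differential preserves weights, so it has no component from $\Nc_k$ to itself for $k<N$. It could pass from $\Nc_{k+1}$ to $\Nc_k$ only if $m_{k+1}=m_k+2g-1$, and then the weights have opposite parity. In the columns $p>m_{N-1}$, which contain $\Nc_N$, the stacks $T_p$ are those of the single weight $\lambda_N$. So $\Nc_N$ is acyclic, and $H^*(\ker\varphi)=\bigoplus_{k<N}\Nc_k$.

\emph{Products.} Put $\psi_k(p)=2a_k+(2N-2k+1)p$. All weights of $f_k\A^p_{N+1-k}$ and of $\Nc_k^p$ are at least $\psi_k(p)-1$. Suppose a class $\alpha$ of column $p'$ and weight $q'$ has nonzero product with an element of $\Nc_k^p$. As $\ker\varphi$ is an ideal, the product lies in some $\Nc_{k''}^{P}$ with $P=p+p'$ and $k''\ge k$. Thus $q'=\omega_{k''}(P)-\omega_k(p)$. Let $k'$ be any index with $q'\ge\psi_{k'}(p')-1$.

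Since $\psi_{i+1}(P)-\psi_i(P)=2(m_i-g+1-P)$, the number $\psi_i(P)$ is least at $i=k''$ or $i=k''+1$. It follows that $\omega_{k''}(P)\le\psi_{k'}(P)+2g-2$, and hence
\[
\omega_k(p)\le(2N-2k'+1)p+2g-1.
\]
As $m_k\ge2g-1$ and $p\ge1$, this forces $k'\le k$.

For $i<k''$ we have $\omega_{i+1}(P)-\omega_i(P)=m_i+m_{i+1}-2g+2-2P<0$. So $q'\le2(N-k)p'$, and therefore $2a_{k'}+p'\le1$. Thus $k'=0$, $p'\le1$ and $q'\le2Np'$. The only such elements are the multiples of $1$ and of $\langle c^{N+1}\rangle$, and the latter is not closed. So $\alpha$ is a scalar. \qed

\begin{proof}[Proof of Corollary \ref{ell}]
For $\vec\lambda=(4,6)$, condition $(*)$ says $n\ge g$, and then $m=4n>2g$. The first assertion follows from Main Theorem \ref{main} and Theorem \ref{line}. A term $(b,j,i)$ differs from its limit as $m\to\infty$ only if $m+1-b-j-i<2(g-j)$. The lowest degree so affected is $2m-2g+1$, and it arises only from $(b,j,i)=(m-2g+1,1,2)$. The highest degree is $2m+1$, attained at $(m-1,1,1)$.
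\end{proof}

\section{Hom-stacks with arbitrary weights}\label{repeat}

Fix a column $p\le m_N$. Let $k$ be the least index with $m_k\ge p$, and let $\mu$ be the multiplicity of $\lambda_k$, so that $\mu\le N+1-k$. Put $d=m_k-p$ and $d^*=2g-2-d$.

Let $\Sigma\subset\Pic^d(C)$ be a stratum on which $h^0$ and $h^1$ are constant. Let $T_\Sigma\subset T_p$ be the locus where $L^{\lambda_k}(-D)\in\Sigma$. If nonempty, it is a weighted projective bundle over a Galois cover of $\Sigma\times C^p$. Hence
\begin{equation}\label{strat}
H_c^*(T_\Sigma)^{\sgn}=H^*(\text{fibre})\otimes\bigoplus_\chi H_c^*(\Sigma,\chi)\otimes H^*(C^p,\chi)^{\sgn}.
\end{equation}
The last factor vanishes above degree $p+1$. So $T_\Sigma$ contributes to \eqref{E1} only in total degrees at least $2\cd\Sigma-1$, where
\[
\cd\Sigma:=\dim Y-\dim T_\Sigma=a_k+(N-k)p+\codim\Sigma-\mu h^1 .
\]

Suppose $h^0,h^1>0$. A canonical divisor has only finitely many decompositions into two effective divisors. Counting dimensions gives
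\[
\codim\Sigma\ge h^0+h^1-1=g-d^*+2(h^1-1).
\]
Therefore $2(h^1-1)\le d^*$, and
\begin{equation}\label{cd}
\cd\Sigma\ge b_k+(N-k-1)d^*-(\mu-2)(h^1-1),
\end{equation}
where $b_k=a_k+(N-k)(m_k-2g+2)+g-\mu$. Note that $\rho=2b_0-1$.

\subsection{Proof of Theorem \ref{general}(a)}

We first show that $\A_{N+1}\to E_1$ is bijective in total degrees $<\rho$ and injective in degree $\rho$.

Let $p\le m_0$. We claim that $\cd\Sigma\ge b_0$ whenever $h^1>0$ and $T_\Sigma\neq\emptyset$. If $h^0>0$, this follows from \eqref{cd}, since $\mu-2\le N-1$. If $h^0=0$, then $\mu\le N$ and $h^1=d^*-g+1$, so $\cd\Sigma-b_0\ge(N-1)g$. Thus the special strata contribute only in degrees $\ge\rho$.

Let $T^{\mathrm{ns}}\subset T_p$ be the open locus where $h^1=0$. It is obtained from $\Pics^n\times C^p$ by removing the special locus, passing to a vector bundle, and removing the zero section. When the removed loci are nonempty, the sign parts of the cohomology supported on them lie in total degrees at least
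\[
2(Np+g-d^*)-1\ge\rho+2\qquad\text{and}\qquad 2(a_{N+1}-p)-1\ge\rho+2,
\]
respectively. The first inequality uses $d^*\ge0$. The second uses $p\le m_0-g+1$, which holds if there is a nonspecial stratum. So the composite
\[
\A_{N+1}^p\to E_1^{-p,*}\to H^{BM}_*(T^{\mathrm{ns}})^{\sgn}
\]
is bijective in total degrees $\le\rho$. The second map is injective in degrees $<\rho$. The assertion follows for $p\le m_0$.

Let $p>m_0$. Since $Nm_0\ge b_0$, every stratum of $T_{m_0}$ has $\cd\ge b_0$. The map $T_p\to T_{m_0}$ is finite, so the same holds for $T_p$. Thus $E_1^{-p,*}$ vanishes in degrees $<\rho$, while $\A_{N+1}^p$ begins in degree $2Np-1>\rho$. This proves the assertion.

Next choose integers $t_i$, invertible in $K$, such that the weights $t_i\lambda_i$ are strictly increasing and satisfy $(*)$. Let $\Hc^\dagger$ be the Hom-stack for these weights. The map $s_i\mapsto s_i^{t_i}$ preserves base loci. It therefore induces a map of spectral sequences \eqref{E1}, compatible with the maps from $\A_{N+1}$. The spectral sequence of $\Hc^\dagger$ degenerates at $E_2$, so the cycles of $\A_{N+1}$ are permanent cycles for $\Hc$. Splitting both weight filtrations by one Frobenius element gives a weight preserving algebra map
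\[
\Psi\colon H^*(\A_{N+1})\to H^*(\Hc^\dagger)\to H^*(\Hc),
\]
and $\gr\Psi$ is Galois equivariant. A map of complexes that is bijective below degree $\rho$ and injective in degree $\rho$ has the same properties on cohomology. By induction over the pages, $\Psi$ has these properties.

For exactness of the range, take $p_0=m_0-2g+2\ge1$. The only special stratum in this column is the canonical class, and it has $\cd=b_0$. By \eqref{strat} it gives a class $\alpha\in E_1^{-p_0,\rho+p_0}$ of weight $\rho+p_0$. By the bijectivity of the composite above, $\alpha$ is nonzero and does not come from $\A_{N+1}$.

The columns $p<p_0$ are pure, and they agree with $\A_{N+1}$ in degrees $\le\rho+3$. So $d_1\alpha$ is a cycle of $\A_{N+1}$ of degree $\rho+1$. Suppose it is not a boundary there. Its image under $\Psi$ then comes from earlier columns, which have smaller weight. So this image is zero and $\Psi$ is not injective. Otherwise we may correct $\alpha$ by an element of $\A_{N+1}$ so that $d_1\alpha=0$. By weights, $\alpha$ is then a permanent cycle. All boundaries of degree $\rho$ come from $\A_{N+1}$, so $\Psi$ is not surjective in degree $\rho$. \qed

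\subsection{Proof of Theorem \ref{general}(b)}

We may assume $n$ is large. Below, $O(1)$ is bounded in terms of $g$ and $\vec\lambda$. Note that $M_k=2a_k+2(N-k)m_k+O(1)$ and $M_N=M_{N-1}$. By Proposition \ref{stable}, column $p$ of $f_kH^*(\A_{N+1-k})$ lies in degrees $2a_k+2(N-k)p+O(1)$. It is zero for $k\ge N$.

Suppose $m_{k-1}<p\le m_k-2g+1$, with $m_{-1}=-\infty$. Then $T_p$ is a weighted projective subbundle of $Y\times C^p$, and
\[
E_1^{-p,*}=f_k\A^p_{N+1-k}/f_{N+1}\A_0^p .
\]
In the interior of this range, $E_2^{-p,*}$ is therefore pure and equal to column $p$ of $f_kH^*(\A_{N+1-k})$.

Every other nonzero column has $p=m_k+O(1)$, where $k$ is the first index of a block of $\mu$ equal weights. Put $k'=k+\mu$. Near such a column, the classes supported on $\{s_i=0\text{ for }i<k'\}$ form a subcomplex $f_{k'}\A_{N+1-k'}/f_{N+1}\A_0$ of $E_1$. Its cohomology in column $p$ lies in degrees $2a_{k'}+2(N-k')p+O(1)=M_k+O(1)$.

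The complement of this locus in $T_p$ is empty or a vector bundle of rank $\sum_{i\ge k'}(m_i-p-g+1)$. Its base is a finite gerbe over a Galois cover of $Q\times C^p$, where $Q$ parametrizes line bundles of degree $m_k-p$ with $\mu$ sections, not all zero. The dimension of $Q$ is bounded. As in \eqref{strat}, the complement therefore contributes only in degrees $M_k+O(1)$.

So in total degrees far from all $M_k$, the page $E_2$ is pure and has the stated form. Its higher differentials vanish there by weights. \qed

\subsection{Proof of Theorem \ref{general}(c)}

Let $\mathrm w=\sum_{i,q}(-1)^i\dim\gr_qH^i_c\cdot t^q$ denote the weight polynomial. By Poincar\'e duality it suffices to show that $\mathrm w(\Hc)$ separates hyperelliptic from nonhyperelliptic curves. The resolution of \S\ref{ss} gives
\[
\mathrm w(\Hc)=\sum_p(-1)^p\sum_\Sigma\mathrm w(T_\Sigma)^{\sgn}.
\]
Put $v=\min(h^0,h^1)$. For some $A$ independent of $\Sigma$, the fibre in \eqref{strat} has weight polynomial
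\[
[A+\mu v]=[A]+t^{2A}[\mu][v]+t^{2A}\big([\mu v]-[\mu][v]\big).
\]
The sums
\[
\sum_\Sigma\mathrm w(\Sigma,\chi)=\mathrm w(\Pic^d(C),\chi),\qquad\sum_\Sigma[h^0]\,\mathrm w(\Sigma,\chi)=\mathrm w(C^{(d)},\chi)
\]
depend only on $g$, $d$ and whether $\chi$ is trivial. Since $h^0-v$ is independent of $\Sigma$, the total contribution of the first two terms does not depend on $C$.

The third term vanishes unless $\mu\ge2$ and $v\ge2$. In that case it contributes a polynomial of degree at most $2\dim Y+1-(2\cd\Sigma+p)$, with equality if $\Sigma$ is a point. Also $d^*\ge2(h^1-1)\ge2$, and \eqref{cd} gives
\[
2\cd\Sigma+p\ \ge\ \Theta_k+(2N-2k+1-\mu)(d^*-2),
\]
where
\[
\Theta_k=2a_k+(2N-2k+1)(m_k-2g+4)+2g-4\mu .
\]
The coefficient of $d^*-2$ is positive. If the next block starts at $k'$ and has size $\mu'$, then
\[
\Theta_{k'}-\Theta_k=2\mu(g-1)+(2N-2k'+1)(m_{k'}-m_k)-4\mu'\ge5(2\mu'-1)-4\mu'>0 .
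\]

Let $k$ start the first block with $\mu\ge2$. By these inequalities, the third term affects the coefficient of $t^{2\dim Y+1-\Theta_k}$ only through a stratum of this block with $d^*=2$ and $h^1=2$. Such a stratum exists exactly when $C$ is hyperelliptic. It is then the single point $K_C-g^1_2$, with $h^0=g-1\ge2$ and $2\cd\Sigma+p=\Theta_k$. So this coefficient takes one value for hyperelliptic curves and a different value for all other curves. \qed

\end{document}
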